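\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\XT}{\tilde{X}}
\newcommand{\ST}{\tilde{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newtheorem{step}{Step}

\begin{document}

\title[Lee's Modular Calabi-Yau Threefold]{Lee's Modular Calabi-Yau Threefold\\ without Point Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved with the help of a computer that the middle cohomology of a
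certain resolved quintic threefold consists of the Galois representation
of the cusp form of weight 4 and level 5 and a piece coming from two
elliptic curves. We give a short proof by hand. The symmetric matrix
defining the quintic factors entrywise into two skew matrices of rank 2.
This makes the quintic birational to a finite quotient of the fibre square
of the universal elliptic curve of level 5.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a geometric proof of the main theorem of Lee
\cite{Lee}. The theorem concerns a threefold $X\subset\PP^4\times\PP^4$
cut out by five bilinear equations $M(x)z=0$, and its blowup $\XT$ at 60
nodes. It says that, up to semisimplification, $H^3(\XT)$ is the sum of the
Galois representation $V_f$ of the cusp form $f$ of weight 4 and level 5
and a four-dimensional piece $H^1(\ST)(-1)$, where $\ST$ is a pair of
conjugate elliptic ruled surfaces.

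Lee finds the singularities of $X$ with Gr\"obner bases, computes the Euler
characteristic of $\XT$, and deduces that $h^3=6$ from a point count over
$\FF_{101}$. He splits off the four-dimensional piece using intersection
numbers. He then identifies the remainder by the Faltings-Serre-Livn\'e
method, which takes two parity arguments, a table of number fields, and
machine counts of points at seven primes between 67 and 157.

We know of no other proof. There are general modularity theorems for
threefolds containing enough elliptic ruled surfaces (Hulek-Verrill
\cite{HV}; see the survey \cite{Lee2}) and for rigid Calabi-Yau threefolds
(Gouv\^ea-Yui \cite{GY}). They rest on modularity lifting, require $h^3$ to
be known beforehand, and do not name the form. Our argument is closer to
the work of Saito-Yui \cite{SY} on fibre squares of elliptic modular
surfaces, and to that of Hulek, Spandaw, van Geemen and van Straten
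\cite{HSGS}, who related the Barth-Nieto quintic to the fibre square of
level 6 by explicit maps.

Everything comes from one identity. The universal elliptic curve of level 5
is the family of curves $C_a\subset\PP^4$ on which a certain skew matrix
$P_a(u)$ has rank 2. If $\star$ denotes the entrywise product, then
\begin{equation}\label{eq:key}
M(u\star v)=P_a(u)\star P_{-1/a}(v).
\end{equation}
Singular symmetric $5\times5$ matrices with zero diagonal are precisely the
entrywise products of two skew matrices of rank at most 2. This is the
spinor-helicity factorization of particle physics; see \cite{EPS}. It
follows that the quintic $\det M=0$ is, away from the coordinate
hyperplanes, swept out by the surfaces $C_a\star C_{-1/a}$. Since
$C_{-1/a}\cong C_a$, it is birational to a quotient of the very threefold
from which Deligne constructs $V_f$. The two elliptic curves appear at the
fixed points $a=\pm i$ of $a\mapsto-1/a$.

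We work in characteristic zero and count no points; the equality $h^3=6$ is
a consequence of the proof. Besides the formalism of \'etale cohomology and
its weights, we quote only the classical description of the curves $C_a$
and the standard facts about $V_f$. No result of \cite{Lee} is assumed,
although the list of nodes and the minors used to bound ranks are taken
from there.

The plan is as follows. Section 2 recalls the curves $C_a$. In section 3 we
factor $M(x)$ and use the factorization to describe $X$. In section 4 we
read off the cohomology.

\section{Elliptic quintics in $\PP^4$}

\subsection{The universal curve}

Varieties are reduced and quasi-projective, and points are complex points.
Indices lie in $\ZZ/5$, and $i=\sqrt{-1}$. We write $\hat c$ for the
diagonal matrix with diagonal $c$. The points of $\PP^4$ with no zero
coordinate form a torus $\TT$ under $\star$, with identity
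$\one=(1,1,1,1,1)$. For $Y\subset\PP^4$ we put $Y^\circ=Y\cap\TT$.

For $a\neq0$, let $P_a(u)$ be the skew matrix with $u_j$ in position
$(j+1,j-1)$ and $au_j$ in position $(j+2,j-2)$:
\[
P_a(u)=\begin{pmatrix}
0&au_3&-u_1&u_4&-au_2\\
-au_3&0&au_4&-u_2&u_0\\
u_1&-au_4&0&au_0&-u_3\\
-u_4&u_2&-au_0&0&au_1\\
au_2&-u_0&u_3&-au_1&0
\end{pmatrix}.
\]
Its rank 2 locus $C_a\subset\PP^4$ is cut out by the five Pfaffians
\begin{equation}\label{eq:pf}
p_j=au_j^2+a^2u_{j+1}u_{j-1}-u_{j+2}u_{j-2}.
\end{equation}
It is preserved by the maps $(\sigma u)_j=u_{j-1}$ and
$(\tau_\xi u)_j=\xi^ju_j$, where $\xi\in\mu_5$. Let $B$ be the affine line
over $\QQ$ minus the zeros of $a(a^{10}+11a^5-1)$, and let $\cC\to B$ be
the family of the $C_a$. The next theorem goes back to Bianchi and Klein.
See \cite{Hulek}, and \cite{Fisher1}, \cite[\S2.1]{Fisher2} for the model
over $\QQ$.

\begin{thm}\label{thm:bianchi}
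For $a\in B$, the curve $C_a$ is an elliptic normal quintic with origin
$(0:1:a:-a:-1)$, on which the maps $\tau_\xi\sigma^k$ are the translations
by the $5$-torsion points. The resulting isomorphism
$\mu_5\times\ZZ/5\cong C_a[5]$ identifies $\cC\to B$, over $\QQ$, with the
universal curve over the modular curve $Y(5)$. If $a^{10}+11a^5-1=0$, then
$C_a$ is a union of five lines.
\end{thm}

In particular, for $a\in B$ each coordinate hyperplane meets $C_a$ in five
translates of the origin, and no point of $C_a$ has two zero coordinates.

\subsection{Symmetries of the family}\label{sec:sym}

For $\kappa\in\mu_5$ put $(\nu_\kappa u)_j=\kappa^{2j^2}u_j$, and put
$(\delta u)_j=u_{2j}$. Substitution in (\ref{eq:pf}) shows that these maps
give isomorphisms $\nu_\kappa:C_a\to C_{\kappa a}$ and
$\delta:C_a\to C_{-1/a}$. They preserve the origins and satisfy
\begin{equation}\label{eq:rel}
\nu_\kappa\tau_\xi=\tau_\xi\nu_\kappa,\qquad
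\delta\tau_\xi=\tau_\xi^2\delta,\qquad
\delta\nu_\kappa=\nu_\kappa^{-1}\delta.
\end{equation}
For $a\in B$, the map $\delta^2$ is a nontrivial involution of $C_a$ fixing
the origin, so it is multiplication by $-1$.

Dividing an elliptic curve by its subgroup $\mu_5$ gives a covering
$Y(5)\to Y_1(5)$ of degree 5, which remembers only the curve and the
embedding of $\mu_5$. By the first relation in (\ref{eq:rel}), this
covering is the quotient by the $\nu_\kappa$. By the second, $\delta$
induces a diamond operator on $Y_1(5)$.

\section{The threefold $\XT$}

\subsection{Definition of $X$}

Let $M(x)$ be the symmetric matrix with zero diagonal that has $x_j$ in
position $(j+1,j-1)$ and $-x_j$ in position $(j+2,j-2)$. The identity
(\ref{eq:key}) is immediate. Define $L(z)$ by $L(z)x=M(x)z$. Thus $M(x)$
and $L(z)$ are
\[
\begin{pmatrix}
0&-x_3&x_1&x_4&-x_2\\ -x_3&0&-x_4&x_2&x_0\\ x_1&-x_4&0&-x_0&x_3\\
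x_4&x_2&-x_0&0&-x_1\\ -x_2&x_0&x_3&-x_1&0
\end{pmatrix},\quad
\begin{pmatrix}
0&z_2&-z_4&-z_1&z_3\\ z_4&0&z_3&-z_0&-z_2\\ -z_3&z_0&0&z_4&-z_1\\
-z_2&-z_4&z_1&0&z_0\\ z_1&-z_3&-z_0&z_2&0
\end{pmatrix}.
\]
Lee's threefold is
\[
X=\{(x,z)\in\PP^4\times\PP^4:M(x)z=0\}.
\]
Let $\pi_1$ and $\pi_2$ be its projections. The image of $\pi_1$ is the
quintic $F=\{\det M=0\}$, and $\pi_1$ is an isomorphism away from the locus
$D\subset F$ where $\rank M\le3$. On the hyperplane $x_0=0$ we
have\footnote{We always use the determinant. The expanded equation of $F$
printed in the arXiv version of \cite{Lee} differs from it in some signs.}
\begin{equation}\label{eq:boundary}
\det M(x)=-2(x_1x_4-x_2x_3)(x_1^2x_3+x_3^2x_4+x_4^2x_2+x_2^2x_1),
\end{equation}
so $F\setminus F^\circ$ is a union of smooth quadric and cubic surfaces.

The conjugate elliptic curves $E_1=C_{-i}$ and $E_2=C_i$ have equations
$\pm iz_j^2+z_{j+1}z_{j-1}+z_{j+2}z_{j-2}=0$, which show that they are
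disjoint. Their union $E$ and the surface $S=\pi_2^{-1}(E)$ are defined
over $\QQ$.

\begin{lem}\label{lem:S}
The surface $S$ is a $\PP^1$-bundle over $E$.
\end{lem}

\begin{proof}
Let $z\in C_a$ with $a^2=-1$; we must show that $L(z)$ has rank 3. The top
row of $L(z)P_a(z)$ is $(0,p_4,-ap_3,ap_2,-p_1)$, which vanishes at $z$. By
cyclic symmetry $L(z)P_a(z)=0$, so the rank is at most 3. If it were
smaller, the principal $3\times3$ minors would give $z_2z_3^2=-z_4^2z_0$
and its cyclic shifts. The product of these five equations shows that some
coordinate vanishes, say $z_0$. Then $z_2z_3=0$, so two coordinates vanish,
which is impossible on $C_a$.
\end{proof}

\subsection{Factoring $M(x)$}

We need the spinor-helicity factorization in the following form.

\begin{lem}\label{lem:factor}
Let $M$ be a symmetric $5\times5$ matrix whose zero entries are exactly the
diagonal ones. Then $\rank M\ge3$, and the following hold.
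\begin{enumerate}
\item $\det M=0$ if and only if $M=P\star Q$ with $P,Q$ skew of rank $2$.
The pair $(P,Q)$ is unique up to interchange and the rescalings
$(\hat cP\hat c,\hat c^{-1}Q\hat c^{-1})$.
\item $\rank M=3$ if and only if one can take $P=Q$. In that case
$P\hat zP=0$ for all $z\in\ker M$.
\end{enumerate}
\end{lem}

\begin{proof}
The minor $2M_{01}M_{12}M_{20}$ is nonzero, so $\rank M\ge3$. Give
$\CC^2\otimes\CC^2$ the nondegenerate symmetric form $\det\otimes\det$. Its
isotropic vectors are the pure tensors, and its orthogonal group is
generated by $SL_2\times SL_2$ and the interchange of the factors. A skew
matrix has rank at most 2 exactly when it has the form
$(\det(\lambda_j,\lambda_k))$ with $\lambda_j\in\CC^2$. So the
factorizations $M=P\star Q$ are obtained by writing $M$ as the Gram matrix
of five tensors $\lambda_j\otimes\tilde\lambda_j$.

Such tensors span a space of dimension $\rank M$, because the dimension is
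at least $\rank M\geq 3$, and if it is 4 then so is the rank. Hence they
define an isometric embedding of $(\CC^5/\ker M,\,M)$ in
$\CC^2\otimes\CC^2$. Conversely, any such embedding sends the coordinate
vectors, which are isotropic, to nonzero pure tensors. An embedding exists
if and only if $\rank M\le4$, and by Witt's theorem it is unique up to the
orthogonal group. This proves (1).

The symmetric tensors form a nondegenerate subspace of dimension 3, whose
isotropic vectors are the $\lambda\otimes\lambda$. There is an embedding
into this subspace if and only if $\rank M=3$. In that case $z\in\ker M$
means $\sum z_k\lambda_k\otimes\lambda_k=0$, which gives
$\sum_kP_{jk}z_kP_{km}=0$.
\end{proof}

Now consider the threefold
\[
K=\{(a,u,v):a\neq0,\ u\in C_a,\ v\in C_{-1/a}\},
\]
and let $K^\circ$ be the open set where $u,v\in\TT$. The maps
\[
g_{\kappa,\xi}(a,u,v)=(\kappa a,\ \nu_\kappa\tau_\xi u,\
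\nu_\kappa^{-1}\tau_\xi^{-1}v),\qquad s(a,u,v)=(-1/a,\ v,\ u)
\]
generate a group $\Gamma=\mu_5^2\cdot\langle s\rangle$ of order 50. It is
stable under $G_\QQ$, so $K/\Gamma$ is defined over $\QQ$.

\begin{prop}\label{prop:quotient}
The map $(a,u,v)\mapsto u\star v$ induces a bijective morphism
$K^\circ/\Gamma\to F^\circ$ over $\QQ$.
\end{prop}

\begin{proof}
The map is $\Gamma$-invariant, and it lands in $F^\circ$ by (\ref{eq:key})
and Lemma \ref{lem:factor}. For a skew matrix $P$ with no zeros off the
diagonal, define $r(P)\in\TT$ by $r(P)_j=P_{j+2,j-2}/P_{j+1,j-1}$. Then $P$
has the form $P_a(u)$ exactly when $r(P)=\one$ in $\TT$. Moreover
\[
r(\hat cP\hat c)=\theta(c)\star r(P),\qquad\text{where}\quad
\theta(c)_j=\frac{c_{j+2}c_{j-2}}{c_{j+1}c_{j-1}}.
\]
Suppose that all the $\theta(c)_j$ equal $\kappa$. The ratios
$d_j=c_{j+1}/c_j$ satisfy $d_{j+3}=\kappa d_j$ and $\prod d_j=1$, so
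$d_j=\kappa^{2j}d_0$ and $\kappa^5=d_0^5=1$. Thus the kernel of
$\theta:\TT\to\TT$ consists of the 25 points $(\kappa^{j^2}\xi^j)_j$ with
$\kappa,\xi\in\mu_5$. In particular $\theta$ is surjective.

Given $x\in F^\circ$, we can therefore rescale a factorization
$M(x)=P\star Q$ so that $P=P_a(u)$. Then $Q=P_{-1/a}(v)$ with
$v_j=x_j/u_j$, so $x$ is in the image. By Lemma \ref{lem:factor}, any other
preimage is obtained, up to $s$, by rescaling with some
$c=(\kappa^{j^2}\xi^j)_j$. This multiplies $a$ by $\kappa$ and $u_j$ by
$c_{j+1}c_{j-1}=\kappa^2\kappa^{2j^2}\xi^{2j}$, so it is the map
$g_{\kappa,\xi^2}$.
\end{proof}

The same argument locates $D$. For general symmetric Horrocks-Mumford
quintics, the corresponding curve was studied by Gross and Popescu
\cite{GP}.

\begin{prop}\label{prop:D}
The map $u\mapsto u\star u$ is a bijection $E^\circ\to D^\circ$. The rest
of $D$ consists of the $25$ points $\tau_\xi\sigma^ky$, where
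$y=(0,1,-1,-1,1)$. The matrix $M(x)$ has rank $3$ at every point of $D$.
\end{prop}

\begin{proof}
If $a^2=-1$ then $M(u\star u)=P_a(u)\star P_a(u)$, so $E^\circ$ maps to
$D^\circ$. Conversely, let $x\in D^\circ$ and write $M(x)=P\star P$. Then
every $r(P)_j$ is $\pm i$, so $r(P)\in\TT[2]$. Since $\theta$ has odd
degree, it is bijective on $\TT[2]$. So a rescaling with $c_j=\pm1$ turns
both factors into the same matrix $P_a(u)$, with $a=\pm i$, and
$x=u\star u$. If two points $u,u'\in E^\circ$ have the same image, then
$u'/u\in\TT[2]$. As $s$ fixes $(a,u,u)$, Proposition \ref{prop:quotient}
also gives $u'/u\in\TT[5]$. Hence $u=u'$.

When $x_0=0$, the principal $4\times4$ minors of $M(x)$ are the squares of
\[
x_1x_4-x_2x_3,\quad x_1^2+x_3x_4,\quad x_2^2+x_1x_3,\quad
x_3^2+x_2x_4,\quad x_4^2+x_1x_2.
\]
A common zero in $\PP^4$ has $x_1\ne0$. Taking $x_1=1$ gives $x_3=-x_2^2$,
$x_4=-x_2^3$ and $x_2^5=-1$, so $x=\tau_\xi y$ for some $\xi$. Finally,
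$\ker M(y)$ is the plane of vectors $(0,z_1,z_2,-z_2,-z_1)$.
\end{proof}

\subsection{Singularities of $X$}

The definition of $\XT$ depends on the following result of Lee, which we
can now check by hand.

\begin{prop}\label{prop:nodes}
The scheme $X$ is a threefold whose singularities are $60$ nodes.
\end{prop}

\begin{proof}
The Jacobian matrix $(L(z)\ \ M(x))$ has rank less than 5 at $(x,z)\in X$
if and only if there is a $w\neq0$ with $M(x)w=0$ and $w^TL(z)=0$. In terms
of the nonzero matrix $N=zw^T+wz^T$, the last condition reads
\begin{equation}\label{eq:N}
N_{j+1,j-1}=N_{j+2,j-2}\qquad\text{for all }j.
\end{equation}
If $w$ is unique up to scalars, the tangent space
\[
\Theta=\{(\dot x,\dot z)\in\CC^5/\CC x\oplus\CC^5/\CC z:
L(z)\dot x+M(x)\dot z=0\}
\]
has dimension 4, and the point is a node provided that the quadratic form
$q=w^TM(\dot x)\dot z$ is nondegenerate on $\Theta$. We work up to the 25
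symmetries of $X$ generated by $(\sigma,\sigma)$ and
$(\tau_\xi^3,\tau_\xi)$.

\begin{case} $x\notin D$. \end{case}
Here we may take $w=z$, and (\ref{eq:N}) says that
$z_{j+1}z_{j-1}=z_{j+2}z_{j-2}$. If two coordinates of $z$ are nonzero,
then four are, say $z_1,\dots,z_4$. The equation $z_0z_3=z_1z_2$ and its
shifts then show that $z_0\ne0$ and that $z_{j+1}/z_j$ is constant. So up
to symmetry $z$ is $(1,0,0,0,0)$ or $\one$. In both cases $L(z)$ and $M(z)$
have kernel $\CC z$; for $z=\one$ they are circulants with eigenvalues
$0,\pm\sqrt5,\pm\sqrt5$. Thus $x=z$, and we get 10 singular points. Since
$L(z)$ and $M(x)$ both have image $z^\perp$, the coordinate $\dot z$
identifies $\Theta$ with $\CC^5/\CC z$. On this space
$q=-\dot z^TM(x)\dot z$ is nondegenerate.

\begin{case} $x\in D^\circ$. \end{case}
We show that no $w$ exists. Write $M(x)=P\star P$ with $P=P_a(u)$,
$u\in C_a^\circ$ and $a=\pm i$. By (\ref{eq:N}), the skew matrix
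$R=P\star N=\hat zP\hat w+\hat wP\hat z$ equals $P_a(u')$ for some vector
$u'$. If $u'$ were zero, $N$ would be diagonal; this is impossible, as
$M(x)N=0$ and $M(x)$ has no zero column. Lemma \ref{lem:factor}(2) gives
$RP=0$. So $R$ has even rank at most 3, and $u'\in C_a$. The vanishing of
the diagonal of $RP$ says that $M(u\star u')\one=0$, that is,
$u\star u'\in\ker L(\one)=\CC\one$. Hence both $(u_j)$ and $(1/u_j)$
satisfy (\ref{eq:pf}). With $A_j=u_{j+1}u_{j-1}/u_j^2$ and
$A_j'=u_{j+2}u_{j-2}/u_j^2$, this means
\[
A_j+A_j'=a=1/A_j+1/A_j'.
\]
It follows that $A_jA_j'=1$ and $A_j=a(1\pm\sqrt5)/2$. But five purely
imaginary numbers cannot have product $\prod A_j=1$.

\begin{case} $x=y$. \end{case}
Both $z$ and $w$ lie in $\ker M(y)$, and (\ref{eq:N}) reduces to
$z_1w_1=z_2w_2$ and $z_1w_2=-z_2w_1$. Up to complex conjugation and
scalars, the only solution is $z=(0,1,i,-i,-1)$, $w=\bar z$. So we get two
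singular points over each of the 25 points of $D\setminus D^\circ$. The
space $\Theta$ is parametrized by
\[
\dot x=t_1(1,i,0,0,i)+t_3z+t_4w,\qquad
\dot z=t_2w-t_3(1+3i,i,i,i,i)+\tfrac{1-i}{2}\,t_4y.
\]
Here $M(\dot x)w=-2t_1z-(1+i)t_3y+t_4(-4i,1-i,1-i,1-i,1-i)$. Therefore
$q=-8t_1t_2-20t_3t_4$, which is nondegenerate.
\end{proof}

Let $\XT$ be the blowup of $X$ at its nodes. It is smooth and projective
over $\QQ$, and its exceptional divisors are quadrics. The strict transform
$\ST$ of $S$ is a blowup of $S$ at finitely many points.

\section{Proof of modularity}

\subsection{Weights}

Fix a prime $l$. Cohomology is \'etale cohomology over $\overline\QQ$, with
coefficients in $\QQ_l$ unless others are shown. A representation of
$G_\QQ$ has \emph{weight} $m$ if, for almost all $p$, the eigenvalues of
geometric Frobenius at $p$ are algebraic numbers all of whose conjugates
have absolute value $p^{m/2}$. For any representation $V$, let $[V]_3$ be
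the sum of its composition factors of weight 3 in the Grothendieck group.
For a variety $U$ over $\QQ$, put
\[
e(U)=\sum_n(-1)^{n+1}[H^n_c(U)]_3.
\]
Call $U$ \emph{negligible} if every term of this sum is zero. This can be
checked over any number field. We use three standard properties.

\begin{enumerate}
\item[(a)] If $U$ is smooth and projective, then $H^n(U)$ has weight $n$
\cite{Weil}, so $e(U)=[H^3(U)]$.
\item[(b)] If $Z\subset U$ is closed, then $e(U)=e(Z)+e(U\setminus Z)$, by
the long exact sequence. Hence a bijective morphism preserves $e$: in
characteristic zero it is an isomorphism over a dense open set, and we use
induction on the dimension.
\item[(c)] By the same sequence, if two of $U$, $Z$, $U\setminus Z$ are
negligible, so is the third. Varieties of dimension at most 1 are
negligible. Hence so is any surface whose geometric components are
birational to negligible surfaces, for instance to $\PP^2$. A quotient of a
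negligible variety by a finite group is negligible, since its cohomology is
the space of invariants.
\end{enumerate}

\subsection{The modular form}

Let $\cH$ be the local system of first cohomology groups of the universal
elliptic curve over $B=Y(5)$ or over $Y_1(5)$. Write $H^1_!$ for the image
of $H^1_c$ in $H^1$. We recall the following from Deligne's construction
(\cite{Deligne}, \cite{Weil}; see also \cite{Scholl} and
\cite[\S3.1]{HKS}).

The group $H^1_!(B,\Sym^k\cH)$ has weight $k+1$. The kernel of
$H^1_c\to H^1_!$ comes from the monodromy invariants at the cusps and has
weight 0. The other groups $H^n_c(B,\Sym^k\cH)$ vanish, except for
$H^2_c(B,\QQ_l)=\QQ_l(-1)$. Since $B$ is rational, $H^1_!(B,\QQ_l)=0$. Thus
\begin{equation}\label{eq:even}
H^*_c(B,\QQ_l)\text{ and }H^*_c(B,\cH)\text{ have only even weights.}
\end{equation}

The space $S_4(\Gamma_1(5))$ is spanned by the form
$f(t)=\eta(t)^4\eta(5t)^4$, which has trivial character. The representation
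attached to $f$ is
\[
V_f=H^1_!(Y_1(5),\Sym^2\cH).
\]
It has dimension 2, and the diamond operators act trivially on it. At each
prime $p\ne5,l$ it is unramified, and Frobenius has trace $a_p(f)$ and
determinant $p^3$. It is irreducible \cite{Ribet}. Since an isogeny induces
an isomorphism on $\cH$, section \ref{sec:sym} shows that
\begin{equation}\label{eq:Vf}
H^1_!(B,\Sym^2\cH)^{\Delta}\cong V_f,
\end{equation}
where $\Delta$ is the group generated by $\delta$ and the $\nu_\kappa$.

\subsection{Proof of the main theorem}

\begin{thm}[Lee]
For every prime $l$, the semisimplification of the Galois representation
$H^3(\XT,\QQ_l)$ is $V_f\oplus W$, where $f$ is the normalized cusp form of
weight $4$ and level $5$, and $W$ is the four-dimensional representation
\[
W=H^1(\ST,\QQ_l)(-1)\cong\Ind_{G_{\QQ(i)}}^{G_\QQ}H^1(E_1,\QQ_l)(-1).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:S} we have $H^1(\ST)\cong H^1(S)\cong H^1(E)$, which is
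induced from $H^1(E_1)$. It is semisimple, because $\delta$ gives $E_1$
complex multiplication by $\ZZ[i]$. So by (a) it suffices to prove that
$e(\XT)=[V_f]+[W]$. Let $K_B$ be the part of $K$ lying over $B$.

\begin{step} $e(K_B/\Gamma)=[V_f]$. \end{step}
The substitution $v=\delta u'$ identifies $K_B$ with $\cC\times_B\cC$. The
higher direct images of $\QQ_l$ on $B$ are therefore the exterior powers of
$\cH\otimes\QQ_l^2$. They are sums of Tate twists of $\QQ_l$ and $\cH$,
except for the first summand of
\[
{\textstyle\bigwedge^2}(\cH\otimes\QQ_l^2)=
\bigl(\Sym^2\cH\otimes{\textstyle\bigwedge^2}\QQ_l^2\bigr)\oplus
\bigl(\QQ_l(-1)\otimes\Sym^2\QQ_l^2\bigr).
\]
By (\ref{eq:rel}) and the relation $\delta^2=-1$, the group $\Gamma$ acts by
\[
g_{\kappa,\xi}(u,u')=(\nu_\kappa\tau_\xi u,\ \nu_\kappa\tau_\xi^2u'),
\qquad s(u,u')=(\delta u',\ \delta(-u)).
\]
Translations act trivially on the cohomology of the fibres. The map
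$(u,u')\mapsto(u',-u)$ acts on $\QQ_l^2$ with determinant 1. Hence $\Gamma$
preserves both summands, and on the first one $g_{\kappa,\xi}$ acts as
$\nu_\kappa$ and $s$ acts as $\delta$. Now take $\Gamma$-invariants in the
Leray spectral sequence. By (\ref{eq:even}), the only contribution of
weight 3 is $H^1_!(B,\Sym^2\cH)^\Delta$, in total degree 3. This is $V_f$
by (\ref{eq:Vf}).

\begin{step} $e(F)=[V_f]$. \end{step}
The direct images of $\QQ_l$ under $\cC\to B$ are $\QQ_l$, $\cH$ and
$\QQ_l(-1)$, so $\cC$ is negligible by (\ref{eq:even}). By Theorem
\ref{thm:bianchi}, the surface $K\setminus K_B$ is a union of copies of
$\PP^1\times\PP^1$. Over $B$, the complement of $K^\circ$ is the locus
where $u$ or $v$ is a 5-torsion point, which is a union of copies of $\cC$.
So both $K\setminus K_B$ and $K\setminus K^\circ$ are negligible. So is
$F\setminus F^\circ$, whose components are rational by
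(\ref{eq:boundary}). Proposition \ref{prop:quotient} now gives
\[
e(F)=e(F^\circ)=e(K^\circ/\Gamma)=e(K/\Gamma)=e(K_B/\Gamma)=[V_f].
\]

\begin{step} $e(\XT)=e(F)+[W]$. \end{step}
Blowing up the nodes replaces points by quadrics, so $e(\XT)=e(X)$. By
Proposition \ref{prop:D}, the locus $D$ has dimension 1, and
$\pi_1^{-1}(D)$ is the projectivization of the rank 2 bundle $\ker M$ on
$D$. The same proposition shows that $D$ and $E$ become isomorphic over
$\QQ$ after removing finitely many points. Hence $\pi_1^{-1}(D)$ and
$E\times\PP^1$ become isomorphic after removing finitely many curves.
Therefore
\[
e(X)=e(F\setminus D)+e(E\times\PP^1)=e(F)+[H^1(E)(-1)]=e(F)+[W].
\]
Together with Step 2, this proves the theorem.
\end{proof}

\end{document}
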